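\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The critical reaction delay]{The critical reaction delay for the Cucker-Smale model with normalized communication weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the Cucker-Smale model with normalized communication weights in which information arrives with a transmission delay and is acted upon with a reaction delay $\sigma$. We prove that the critical reaction delay for unconditional flocking is exactly $1/e$, whatever the transmission delay. If $\sigma\le 1/e$ and the influence function has a heavy tail, every solution flocks exponentially fast, uniformly in the number of agents. This also holds for the classical weights. For every $\sigma>1/e$ we construct an influence function with a positive lower bound and a periodic solution whose velocities never align. The example can be placed in three dimensions, or in a higher dimension with a nonincreasing influence function. The threshold is a nonlinear effect, since all systems with frozen weights are stable up to $\sigma=1/2$. The same threshold holds for the mean-field model.
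\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Birds, drivers and robots coordinate their motion by adjusting to their neighbors, and none of them does so instantly. A basic question for any model of alignment is therefore how much delay it can tolerate.

In the model of Cucker and Smale \cite{CS}, each of $N\ge2$ agents with positions $x_i\in\R^d$ and velocities $v_i\in\R^d$ relaxes its velocity towards those of the others, at rates proportional to an \emph{influence function} $\psi$ of the distance. Motsch and Tadmor \cite{MT} normalized the rates so that those received by one agent add up to one. The long-time behavior of both models is described by the diameters
\[
 d_X(t):=\max_{i,j}|x_i(t)-x_j(t)|,\qquad d_V(t):=\max_{i,j}|v_i(t)-v_j(t)|.
\]

\begin{definition}[Flocking]
A solution \emph{flocks} if $d_X$ is bounded on $[0,\infty)$ and $d_V(t)\to0$ as $t\to\infty$. Flocking is \emph{unconditional} if it occurs for all initial data.
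\end{definition}

Without delay, flocking is unconditional when $\psi$ is nonincreasing and not integrable at infinity \cite{CS,HL}. Delays come in two kinds. A \emph{transmission delay} affects only what an agent knows about the others. It was studied for normalized weights by Liu and Wu \cite{LW} and by Choi and Haskovec \cite{CH}, who also treated the mean-field limit. Rodriguez Cartabia \cite{RC} proved for the classical weights that unconditional flocking survives a transmission delay of any length; see \cite{Con} for variable delays. These results rest on a maximum principle for the velocities.

A \emph{reaction delay}, or self-delay, also affects the agent's own state. The maximum principle then fails, and long delays cause growing oscillations. For symmetric weights this situation was studied in \cite{HM} and, with noise, in \cite{EHS,HWWZ}. The closest works to ours are the following two. Haskovec \cite{H} proved flocking for nonsymmetric weights and a pure reaction delay, under a condition that forces the delay to be less than $1/4$. Continelli, Haskovec and Pignotti \cite{CHP} allowed both delays, with the classical weights, under a condition that forces their sum to be less than $(\ln2)/2$. Both conditions involve the initial datum, and if $\psi$ vanishes at infinity, the admissible delay tends to zero as the datum grows. They leave open whether flocking for such $\psi$ is unconditional for any fixed positive reaction delay, and what the critical delay is.

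We answer these questions for the system
\begin{equation}\label{main}
 \dot x_i(t)=v_i(t),\qquad
 \dot v_i(t)=\sum_{j=1}^N\phi_{ij}(t)\bigl(v_j(t-\tau)-v_i(t-\sigma)\bigr),\qquad t>0 .
\end{equation}
As in \cite{CHP}, $\sigma>0$ is the reaction delay and $\tau-\sigma\ge0$ is the transmission delay. With
\[
 \psi_{ij}(t):=\psi\bigl(|x_j(t-\tau)-x_i(t-\sigma)|\bigr),
\]
the normalized weights are either those of \cite{CH},
\begin{equation}\label{wCH}
 \phi_{ij}=\frac{\psi_{ij}}{\sum_{k\ne i}\psi_{ik}}\quad\mbox{for }j\ne i,\qquad \phi_{ii}=0,
\end{equation}
or those of \cite{MT},
\begin{equation}\label{wMT}
 \phi_{ij}=\frac{\psi_{ij}}{\sum_{k=1}^N\psi_{ik}}\quad\mbox{for all }j .
\end{equation}
Our flocking theorem also covers the classical weights
\begin{equation}\label{wCS}
 \phi_{ij}=\frac{\psi_{ij}}{N-1}\quad\mbox{for }j\ne i,\qquad \phi_{ii}=0 .
\end{equation}
The initial datum consists of paths $x_i^0\in\mc^1([-\tau,0];\R^d)$, and we impose
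\begin{equation}\label{IC}
 x_i=x_i^0,\qquad v_i=\dot x_i^0\qquad\mbox{on }[-\tau,0].
\end{equation}

\begin{assumption}\label{ass}
All influence functions $\psi:[0,\infty)\to(0,1]$ below are Lipschitz continuous. We write $\upsi(r):=\min_{[0,r]}\psi$, and say that $\psi$ has a \emph{heavy tail} if $\int_0^\infty\upsi(r)\dd r=\infty$.
\end{assumption}

Our main result, which combines Theorems \ref{thm:flock} and \ref{thm:sharp}, is as follows.
\begin{quote}
\emph{Fix $0<\sigma\le\tau$ and the normalized weights \eqref{wCH} or \eqref{wMT}. Flocking is unconditional for all $N$, all $d$ and all nonincreasing heavy-tailed $\psi$ if and only if $\sigma\le1/e$. If $\psi$ is not required to be monotone, the same equivalence holds with $d=3$ fixed.}
\end{quote}

The first part of the paper proves sufficiency. The number $1/e$ is the classical oscillation threshold of $\dot y(t)=-y(t-\sigma)$, see \cite{GL}. It is familiar from car-following theory \cite{HMPR}, and the positivity of the fundamental solution up to this threshold is a standard tool for linear delay systems \cite{ABBD}. We use this positivity in the form of an auxiliary velocity for each agent, which restores the maximum principle. We then combine a contraction estimate on time windows, in the spirit of \cite{RC}, with a discrete version of the Lyapunov argument of Ha and Liu \cite{HL}.

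The second part proves necessity, which cannot be done by linearization: for $\sigma\le1/2$ every system with frozen weights reaches consensus. When $\sigma>1/e$, however, an agent can briefly overshoot the velocity it is following. We arrange many close encounters, timed so that these overshoots are passed on to other agents, and we close this cycle by Schauder's theorem. The influence function so obtained depends on the delays. We do not determine the critical delay for an individual $\psi$, for monotone $\psi$ in a fixed dimension, or for the weights \eqref{wCS}. In these cases we prove only that it is at least $1/e$.

Section \ref{sec:flock} contains the flocking theorem and Section \ref{sec:sharp} the periodic solutions. In Section \ref{sec:kin} we transfer both to the mean-field model and prove a stability estimate that is uniform in time.

\section{Flocking in the particle model for $\sigma\le1/e$}\label{sec:flock}

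\begin{remark}[Global solutions]
On each interval $[k\sigma,(k+1)\sigma]$ the accelerations in \eqref{main} are determined by the solution up to time $k\sigma$. Successive integration therefore gives a unique global solution of \eqref{main}, \eqref{IC}.
\end{remark}

We measure the initial datum by
\[
 d_X^0:=\max_{s}d_X(s),\qquad R_v:=\max_{i,s}|v_i(s)|,\qquad
 \Delta_v:=\max_{i,j,s,s'}|v_i(s)-v_j(s')|,
\]
where $s,s'$ range over $[-\tau,0]$, and we set
\[
 L:=2\tau+1,\qquad \kappa:=e^{-1-eL},\qquad \rho_0:=d_X^0+5(\tau-\sigma)R_v+5L\Delta_v .
\]

\begin{theorem}\label{thm:flock}
Let $0<\sigma\le1/e$ and $\tau\ge\sigma$, and let the weights be given by \eqref{wCH}, \eqref{wMT} or \eqref{wCS}. Suppose that there is a finite $\rho_*\ge\rho_0$ with
\begin{equation}\label{cond}
 \int_{\rho_0}^{\rho_*}\upsi(r)\dd r\ge\frac{5L\Delta_v}{\kappa}.
\end{equation}
Then there is $v_\infty\in\R^d$ such that, for all $i$ and $t\ge0$,
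\[
 |v_i(t)-v_\infty|\le10\Delta_v\,e^{-ct},\qquad d_X(t)\le\rho_*,\qquad
 \mbox{where } c:=\frac{\kappa\upsi(\rho_*)}{L}.
\]
In particular, flocking is unconditional if $\psi$ has a heavy tail.
\end{theorem}

\begin{remark}
No constant depends on $N$ or $d$. The theorem covers the functions $\psi(r)=(1+r^2)^{-\beta}$ in the whole range $0\le\beta\le1/2$ known from the model without delay. If the accelerations are multiplied by a coupling strength $\lambda>0$, rescaling time turns the condition on the delay into $\lambda\sigma\le1/e$.
\end{remark}

The proof takes three lemmas. Of the weights we use only that they are continuous and nonnegative and satisfy
\begin{equation}\label{weights}
 \sum_{j=1}^N\phi_{ij}\le1,\qquad \phi_{ij}\ge\frac{\psi_{ij}}N\quad\mbox{for }j\ne i .
\end{equation}
Since $0<\sigma\le1/e$, there is $\mu\in(1,e]$ with $e^{\mu\sigma}=\mu$. For $t\ge0$ define
\begin{equation}\label{defw}
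 w_i(t):=\mu\Bigl(v_i(t)-\int_0^\sigma\mu e^{-\mu r}v_i(t-r)\dd r\Bigr).
\end{equation}

\begin{lemma}\label{lem:factor}
For $t>0$ we have
\begin{align}
 \dot w_i(t)&=\mu\bigl(z_i(t)-w_i(t)\bigr),\label{eqw}\\
 v_i(t)&=\frac1\mu w_i(t)+\int_0^\sigma\mu e^{-\mu r}v_i(t-r)\dd r,\label{eqv}
\end{align}
where
\[
 z_i(t):=\sum_j\phi_{ij}(t)v_j(t-\tau)+\Bigl(1-\sum_j\phi_{ij}(t)\Bigr)v_i(t-\sigma).
\]
Both $z_i(t)$ and the right-hand side of \eqref{eqv} are convex combinations.
\end{lemma}

\begin{proof}
Identity \eqref{eqv} restates \eqref{defw}, and $\int_0^\sigma\mu e^{-\mu r}\dd r=1-1/\mu$. The integral in \eqref{defw} equals $I(t)=\int_{t-\sigma}^t\mu e^{-\mu(t-s)}v_i(s)\dd s$. Since $\mu e^{-\mu\sigma}=1$,
\[
 \dot I(t)=\mu v_i(t)-v_i(t-\sigma)-\mu I(t)=w_i(t)-v_i(t-\sigma).
\]
By \eqref{main}, $\dot v_i(t)=z_i(t)-v_i(t-\sigma)$. Subtracting gives \eqref{eqw}.
\end{proof}

For $t\ge0$ consider the compact convex set
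\[
 \K(t):=\operatorname{conv}\bigl\{w_i(t),\ v_i(s):\ 1\le i\le N,\ t-\tau\le s\le t\bigr\},
\]
and let $D(t)$ be its diameter.

\begin{lemma}\label{lem:max}
We have $\K(t)\subset\K(t_0)$ for $t\ge t_0\ge0$. Moreover, $D(0)\le5\Delta_v$ and $|v_i(t)|\le5R_v$ for all $t\ge-\tau$.
\end{lemma}

\begin{proof}
By iteration it suffices to treat $t\in J:=[t_0,t_0+\sigma]$. There $z_i(t)\in\K(t_0)$, so $w_i(t)\in\K(t_0)$ by \eqref{eqw}. Let $\ell$ be an affine function that is nonnegative on $\K(t_0)$. If $\ell(v_i)$ had a negative minimum $m$ on $J$, then \eqref{eqv} at the minimum point would give $m\ge(1-1/\mu)m$, which is false. As $\ell$ is arbitrary, $v_i(t)\in\K(t_0)$ on $J$. This proves the inclusion.

Next,
\[
 |w_i(0)-v_i(0)|=\mu\Bigl|\int_0^\sigma\mu e^{-\mu r}\bigl(v_i(0)-v_i(-r)\bigr)\dd r\Bigr|
 \le(\mu-1)\Delta_v\le2\Delta_v .
\]
Hence $D(0)\le5\Delta_v$, and all points of $\K(0)$ have norm at most $R_v+2\Delta_v\le5R_v$.
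\end{proof}

\begin{lemma}\label{lem:contr}
Let $t_0\ge0$ and $0<\lambda\le1$. If $\phi_{ij}\ge\lambda/N$ on $[t_0,t_0+L]$ for all $j\ne i$, then
\[
 D(t_0+L)\le(1-\kappa\lambda)D(t_0).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u$ and let $[m,M]$ be the range of $y\mapsto u\cdot y$ on $\K(t_0)$. Put $p_i:=u\cdot v_i-m$, $q_i:=u\cdot w_i-m$ and $\bar w:=\frac1N\sum_jw_j(t_0)$. By Lemma \ref{lem:max}, $p_i\ge0$ from time $t_0-\tau$ on, and $q_i\ge0$ from time $t_0$ on. Lemma \ref{lem:factor} gives, for $t>t_0$,
\[
 \mu p_i(t)\ge q_i(t),\qquad
 \frac{\mathrm d}{\mathrm dt}\bigl(e^{\mu(t-t_0)}q_i(t)\bigr)
 \ge e^{\mu(t-t_0)}\sum_{j\ne i}\phi_{ij}(t)\,\mu p_j(t-\tau)\ge0 .
\]
In particular, $\mu p_j(t-\tau)\ge q_j(t-\tau)\ge e^{-\mu(t-t_0)}q_j(t_0)$ for $t\ge t_0+\tau$. We insert this bound on $[t_0+\tau,t_0+\tau+1]$ and integrate. For $t\ge t_0+\tau+1$ we get
\[
 e^{\mu(t-t_0)}q_i(t)\ge q_i(t_0)+\frac\lambda N\sum_{j\ne i}q_j(t_0)\ge\lambda(u\cdot\bar w-m).
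\]
Since $\kappa\le e^{-\mu L}/\mu$, both $p_i$ and $q_i$ are at least $\kappa\lambda(u\cdot\bar w-m)$ on $[t_0+L-\tau,t_0+L]$. The same argument applies to $-u$. Thus every $y\in\K(t_0+L)$ satisfies
\[
 m+\kappa\lambda(u\cdot\bar w-m)\le u\cdot y\le M-\kappa\lambda(M-u\cdot\bar w).
\]
The width of $\K(t_0+L)$ in the direction $u$ is therefore at most $(1-\kappa\lambda)(M-m)$. Maximizing over $u$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flock}]
Starting from $\rho_0$ and $D_0:=5\Delta_v$, define
\[
 D_{n+1}:=\bigl(1-\kappa\upsi(\rho_n)\bigr)D_n,\qquad \rho_{n+1}:=\rho_n+LD_{n+1}.
\]
We claim that $D(nL)\le D_n$. This holds for $n=0$; suppose it holds up to $n$. Since $d_V\le D$ and $D$ is nonincreasing, $d_X\le d_X^0+L(D_0+\dots+D_n)\le\rho_n$ on $[-\tau,(n+1)L]$. With the bound on the speeds this yields
\begin{equation}\label{dist}
 |x_j(t-\tau)-x_i(t-\sigma)|\le d_X(t-\tau)+5(\tau-\sigma)R_v\le\rho_n
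\end{equation}
for $0\le t\le(n+1)L$. By \eqref{weights}, Lemma \ref{lem:contr} applies with $t_0=nL$ and $\lambda=\upsi(\rho_n)$, which completes the induction.

As $\upsi$ is nonincreasing and $D_{n+1}\le D_n$,
\[
 \int_{\rho_n}^{\rho_{n+1}}\upsi(r)\dd r\le LD_n\upsi(\rho_n)=\frac L\kappa(D_n-D_{n+1}).
\]
Summing and using \eqref{cond} and $\upsi>0$, we obtain $\rho_n\le\rho_*$ for all $n$. Therefore $d_X\le\rho_*$ and
\[
 D(t)\le5\Delta_v\bigl(1-\kappa\upsi(\rho_*)\bigr)^{\lfloor t/L\rfloor}\le5\Delta_v\,e^{\kappa}e^{-ct}\le10\Delta_v\,e^{-ct}.
\]
The nested compact sets $\K(t)$ shrink to a point $v_\infty$, and $|v_i(t)-v_\infty|\le D(t)$.
\end{proof}

\begin{remark}[Opinion dynamics]
The Hegselmann-Krause model of \cite{CHP} is the second equation of \eqref{main} with $\psi_{ij}=\psi(|v_j(t-\tau)-v_i(t-\sigma)|)$. For $\sigma\le1/e$, Lemma \ref{lem:max} gives $\psi_{ij}\ge\upsi(5\Delta_v)$. Lemma \ref{lem:contr} then gives exponential consensus for all data, all $\tau\ge\sigma$ and all $\psi$ as in Assumption \ref{ass}.
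\end{remark}

\section{Failure of flocking for $\sigma>1/e$}\label{sec:sharp}

The goal of this section is to show that, for normalized weights, the range of $\sigma$ in Theorem \ref{thm:flock} cannot be enlarged.

\begin{theorem}\label{thm:sharp}
Let $\sigma>1/e$ and $\tau\ge\sigma$, and let the weights be given by \eqref{wCH} or \eqref{wMT}. There exist $N$, $d$, an influence function with $\inf\psi>0$, and a solution of \eqref{main} with periodic positions and velocities such that
\[
 d_V(t)\ge2\qquad\mbox{for all }t .
\]
In addition, either one of the following can be required:
\begin{itemize}
\item[(a)] $d=3$;
\item[(b)] $\psi$ is nonincreasing and $\psi(0)=1$.
\end{itemize}
\end{theorem}

\begin{remark}[The threshold is nonlinear]
Replace $(\phi_{ij})$ by a constant stochastic matrix with positive off-diagonal entries. The characteristic roots then solve $\lambda+e^{-\lambda\sigma}=\nu e^{-\lambda\tau}$, where $\nu$ is an eigenvalue of the matrix, so that $|\nu|\le1$. Let $\sigma\le1/2$. Then $\lambda+e^{-\lambda\sigma}$ has no zeros in the closed right half-plane, and at $\lambda=i\omega\ne0$ its squared modulus is $1-2\omega\sin\omega\sigma+\omega^2>1$. By the maximum principle, the only root with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$. It is simple and corresponds to consensus. Frequency arguments of this kind are well known, see \cite{TL} and \cite[Section 2]{CHP}. For $1/e<\sigma\le1/2$ our solutions are thus sustained by the variation of the weights.
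\end{remark}

Throughout the section $\sigma>1/e$, and we write
\[
 \theta:=\tau-\sigma,\qquad \tilde y(t):=y(t-\theta),\qquad \Lambda y(t):=\dot y(t+\sigma)+y(t).
\]
For normalized weights, the velocity equation at time $t+\sigma$ says that $\Lambda v_i$ is the average of the $\tilde v_j$ with weights proportional to $\psi(|\tilde x_j-x_i|)$. We first solve a planar version of this equation in which every pair of agents has its own influence function.

\begin{proposition}\label{prop}
There exist $n\in\N$, $T>0$, $c_0>0$, nonincreasing Lipschitz functions $c_{ij}=c_{ji}$ on $[0,\infty)$ which are constant near $0$ and satisfy
\[
 c_{ii}\equiv c_0,\qquad c_{ij}\ge3c_0\quad\mbox{for }i\ne j,
\]
and $T$-periodic curves $x_1,\dots,x_n\in\mc^2(\R;\R^2)$, such that the velocities $v_i=\dot x_i$ satisfy
\begin{equation}\label{pair}
 \Lambda v_i=\frac{\sum_{j=1}^nc_{ij}(|\tilde x_j-x_i|)\,\tilde v_j}{\sum_{j=1}^nc_{ij}(|\tilde x_j-x_i|)},\qquad i=1,\dots,n,
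\end{equation}
and $\max_{i,j}|v_i(t)-v_j(t)|\ge2$ for all $t$.
\end{proposition}

The agents will be \emph{leaders} and \emph{messengers}. A messenger follows one leader through a weak bond, and overshoots. Once per period it passes very close to the perceived position of another leader, which then briefly follows it. With many messengers each leader is always in such an encounter, and can be steered along a prescribed orbit. Lemma \ref{lem:over} below supplies the gain that makes this cycle possible. Lemma \ref{lem:loop} is used to keep the messengers from drifting away.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:over}
There is a smooth function $F:\R\to\R$ of period $T_0$, with $T_0/\pi$ irrational, such that
\[
 \max|\Lambda^2\dot F|<1<\max\dot F .
\]
\end{lemma}

\begin{proof}
The operator $\Lambda$ multiplies $e^{i\omega t}$ by $1+i\omega e^{i\omega\sigma}$, whose squared modulus is $1-2\omega\sin\omega\sigma+\omega^2$. If $\sigma>1/2$, this is less than one for a small irrational $\omega>0$, and a suitable multiple of $\sin\omega t$ will do.

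Let $1/e<\sigma\le1/2$, and let $K$ solve $\dot K(t)=-K(t-\sigma)$ with $K(0)=1$ and $K=0$ on $(-\infty,0)$. Since $\sigma<\pi/2$, the function $K$ decays exponentially, and its Laplace transform is $(s+e^{-s\sigma})^{-1}$, see \cite{HVL}. So $H:=K*K$ decays exponentially, has integral $1$, and has transform $(s+e^{-s\sigma})^{-2}$. The latter function is holomorphic near every real point, because
\[
 \min_{s\in\R}\,(s+e^{-s\sigma})=\frac{1+\ln\sigma}{\sigma}>0 .
\]
Suppose that $H\ge0$. By Landau's theorem \cite[Chapter II, \S5]{W}, a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point. Hence the transform converges for all real $s$, and
\[
 (s+e^{-s\sigma})^{-2}=\int_0^\infty e^{-st}H(t)\dd t\ge1\qquad\mbox{for }s<0 .
\]
This fails as $s\to-\infty$. Thus the continuous function $H$ changes sign, and $\|H\|_{L^1}>1$.

Choose $\zeta\in\mc_c^\infty(\R)$ with $\max|\zeta|<1$ and $(H*\zeta)(0)>1$, and put $z:=\sum_{k\in\Z}(-1)^k\zeta(\cdot-kT_0/2)$. For all large $T_0$ we still have $\max|z|<1<(H*z)(0)$. The smooth function $f(t):=(H*z)(t-2\sigma)$ is $T_0$-periodic, has mean zero, and solves $\Lambda^2f=z$. We take for $F$ a primitive of $f$.
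\end{proof}

We denote by $\av y$ the mean of a $T$-periodic function $y$, and set $|t|_T:=\operatorname{dist}(t,T\Z)$. The multiplier $1+i\omega e^{i\omega\sigma}$ grows like $|\omega|$ and can vanish for real $\omega$ only if $|\omega|=1$. If $T\in T_0\N$, then $1\notin(2\pi/T)\Z$. By Fourier series and the Cauchy-Schwarz inequality, $\Lambda v=z$ then has a unique $T$-periodic solution for every continuous $T$-periodic $z$. It is of class $\mc^1$ by the equation, and
\begin{equation}\label{inv}
 \av{\Lambda^{-1}z}=\av z,\qquad \|\Lambda^{-1}z\|_\infty\le C_\Lambda\av{|z|^2}^{1/2},
\end{equation}
with a constant $C_\Lambda\ge1$ that depends only on $T$ and $\sigma$.

\begin{lemma}\label{lem:loop}
Let $\beta>0$. There are a smooth $1$-periodic curve $\gamma$ in $\R^2$ with $|\dot\gamma|\le\beta$, and smooth nonincreasing functions $G_p:[0,\infty)\to[0,\infty)$, $p\in\R^2$, with the following properties.
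\begin{itemize}
\item[(i)] $G_p$ is constant near $0$, depends continuously on $p$ in the uniform norm, and $\|G_p\|_\infty+\|G_p'\|_\infty\le C|p|$.
\item[(ii)] Given $C_0>0$, the following holds for all sufficiently large $T$, with $\Gamma(t):=T\gamma(t/T)$. If $Y\in\mc^1(\R;\R^2)$ and $\rho\in\mc(\R;[0,\infty))$ are $T$-periodic, and $|Y-\Gamma|$, $|\dot Y|$ and $\bigl|\rho-|\Gamma|\bigr|$ are bounded by $C_0$, then
\[
 \bigl|\av{G_p(\rho/T)\dot Y}-p\bigr|\le|p|/4\qquad\mbox{for all }p\in\R^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ range over the four vectors $(\pm1,0)$, $(0,\pm1)$, and choose disjoint nondegenerate closed intervals $J_u\subset(0,1/2)$. Put $r(s):=2+\cos2\pi s$ and $\gamma:=rU$, where $U$ is a smooth $1$-periodic unit vector field with $U=-u$ on $J_u$ and $U=u$ on $-J_u$. Let $G^u\ge0$ be smooth, nonincreasing and nonconstant, with derivative supported in $r(J_u)$. Then
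\[
 \int_0^1G^u(|\gamma|)\dot\gamma\dd s=-\int_0^1(G^u)'(r)\,\dot r\,r\,U\dd s
 =2u\int_{J_u}\bigl|(G^u)'(r)\,\dot r\bigr|\,r\dd s .
\]
We normalize $G^u$ so that this equals $u$. Replacing $\gamma$ by $\lambda\gamma$ and $G^u$ by $\lambda^{-1}G^u(\cdot/\lambda)$ preserves the identity, and gives $|\dot\gamma|\le\beta$ for small $\lambda>0$. The functions $G_p:=\sum_u(p\cdot u)_+G^u$ satisfy (i) and $\int_0^1G_p(|\gamma|)\dot\gamma\dd s=p$.

For (ii), let $A(t):=G_p(|\gamma(t/T)|)$. Then $\av{A\dot\Gamma}=p$, and integration by parts gives
\[
 \av{G_p(\rho/T)\dot Y}-p=\av{(G_p(\rho/T)-A)\dot Y}-\av{\dot A\,(Y-\Gamma)} .
\]
By (i), the right-hand side is bounded by $C(C_0^2+\beta C_0)|p|/T$.
\end{proof}

\subsection{A periodic solution with pair-dependent influence functions}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: reference curves.}
Take $F$ from Lemma \ref{lem:over} and $\beta>0$ with
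\[
 \max|\Lambda^2\dot F|\le1-3\beta,\qquad \max\dot F>1+3\beta .
\]
Choose finitely many shifts $s$ such that at every time one of the values $\dot F(t-s)$ is close to $\max\dot F$, and a sufficiently dense finite set of unit vectors $u\in\R^2$. This gives a finite set $\mathcal S$ of pairs $(s,u)$ such that, for every $t$, the convex hull of the vectors $\dot F(t-s)u$ contains the disc $\{|y|\le1+3\beta\}$. Comparing support functions, we see that for every $t$,
\begin{equation}\label{hull}
 \begin{gathered}
 \mbox{if }|y_{s,u}-\dot F(t-s)u|\le2\beta\mbox{ for all }(s,u)\in\mathcal S,\\
 \mbox{then }\operatorname{conv}\{y_{s,u}\}\supset\{|y|\le1+\beta\}.
 \end{gathered}
\end{equation}

The set of leaders is $\mathcal A:=\mathcal S\times\{0,1\}\times\{1,2,3\}$. We call the first component $(s_a,u_a)$ of $a\in\mathcal A$ its \emph{type} and the second component $\iota_a$ its \emph{group}. Let $\gamma$, $G_p$ and $\Gamma$ be as in Lemma \ref{lem:loop}, with $T\in T_0\N$. A family of smooth $T$-periodic planar curves $(\xi_a)_{a\in\mathcal A}$ is \emph{admissible} if
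\[
 \bigl\|\xi_a-F(\cdot-s_a)u_a-\iota_a\Gamma\bigr\|_{\mc^3}<\beta/8\qquad\mbox{for all }a .
\]
We have $|\dot\Gamma|\le\beta$, while the second and third derivatives of $\Gamma$ are $O(1/T)$. Hence there is $C_*\ge1$, independent of $T$, such that for large $T$ every admissible family satisfies
\begin{gather}
 |\Lambda^2\dot\xi_a|<1,\qquad |\dot\xi_a-\dot F(\cdot-s_a)u_a|\le\tfrac32\beta,\qquad |\Lambda\dot\xi_a|\le C_*,\label{ref1}\\
 |\xi_a(t-r)-\iota_a\Gamma(t)|+|\Lambda\xi_a(t-r)-\iota_a\Gamma(t)|\le C_*\quad\mbox{for }0\le r\le2\theta .\label{ref2}
\end{gather}
We fix such a $T\ge1$, so large that Lemma \ref{lem:loop}(ii) applies with $C_0=7C_*$.

\smallskip
\emph{Step 2: general position.}
For a $T$-periodic planar $\mc^1$ curve $y$ set
\[
 q[y](t):=\min_{|r|\le T/2}\Bigl|\int_0^1\dot y(t+\lambda r)\dd\lambda\Bigr| .
\]
This function is continuous, it satisfies $|q[y_1]-q[y_2]|\le\|\dot y_1-\dot y_2\|_\infty$, and
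\begin{equation}\label{bilip}
 |\dot y(t)|\ge q[y](t),\qquad |y(t')-y(t)|\ge q[y](t)\,|t'-t|_T .
\end{equation}
It vanishes only where $\dot y=0$ or where the curve meets itself. Immersions with normal crossings are dense among smooth maps from the circle to the plane \cite[Chapters II and III]{GG}. They have finitely many double points, so for them $q[y]$ has finitely many zeros per period.

Put $y_{ab}:=\xi_b(\cdot-2\theta)-\Lambda\xi_a$. We claim that there are an admissible family and $q_0>0$ such that, for all distinct $a,b,b'\in\mathcal A$ and all $t$,
\begin{equation}\label{generic}
 \max\bigl\{q[y_{ab}](t),\,q[y_{ab'}](t)\bigr\}\ge2q_0,\qquad |\dot\xi_b(t)-\Lambda\dot\xi_a(t)|\ge2q_0 .
\end{equation}
For fixed $a,b,b'$, the positivity of either left-hand side for all $t$ is a $\mc^3$-open condition on the family. It is also dense, as we see by keeping $\xi_a$ fixed and varying $\xi_b$ and $\xi_{b'}$. For the second condition we make $\xi_b-\Lambda\xi_a$ an immersion. For the first we make $y_{ab}$ and $y_{ab'}$ immersions with normal crossings, and then replace $y_{ab'}$ by a small time shift of itself, so that the two zero sets are disjoint. A finite intersection of open dense sets is dense, and the claim follows. We fix this family.

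Each type occurs three times in each group. So for every $a$ and $t$ we can choose a set $\mathcal B(a,t)\subset\mathcal A\setminus\{a\}$ that contains exactly one leader of each type, and whose elements satisfy
\[
 \iota_b=\iota_a,\qquad q[y_{ab}](t)\ge2q_0 .
\]
For every $a$ we also fix a leader $a^*$ of the other group, and put $\varsigma_a:=\iota_{a^*}-\iota_a\in\{\pm1\}$.

\smallskip
\emph{Step 3: the fixed point map.}
Set
\[
 \delta:=\min\{1/T,\ q_0/2,\ \beta/2\},\qquad \delta':=\delta/(2C_\Lambda).
\]
Two more parameters, $\eta\in(0,\beta]$ and $h\in(0,1/2]$ with $T/h\in\N$, will be chosen at the end. From now on, $C$ and the constants in $O(\cdot)$ may depend on everything fixed so far, but not on $\eta$ or $h$.

Let $t_l:=lh$ for $l=1,\dots,T/h$. The messengers are the triples $m=(a,l,b)$ with $a\in\mathcal A$ and $b\in\mathcal B(a,t_l)$. The indices $i,j$ run over all leaders and messengers, whose number is $n\le C/h$. The reference velocities are
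\[
 \bar v_a:=\Lambda\dot\xi_a,\qquad \bar v_m:=\dot\xi_b(\cdot-\theta).
\]
They have mean zero, and $\Lambda\bar v_m=\bar v_b(\cdot-\theta)$. Fix $V$, independent of $h$, with $V\ge1+\|\bar v_i\|_{\mc^1}$ for all $i$.

Let $\mathcal X$ be the set of families $(v_i,p_i)_i$ in which $v_i:\R\to\R^2$ is $T$-periodic, has mean zero and is $3V$-Lipschitz, $p_i\in\R^2$, and
\[
 \|v_a-\bar v_a\|_\infty\le\delta',\qquad \|v_m-\bar v_m\|_\infty\le\delta,\qquad |p_i|\le\eta .
\]
This set is nonempty, convex and compact in the uniform norm, and $|v_i|\le V$ on it. To an element of $\mathcal X$ we assign the $T$-periodic positions
\[
 x_a(t):=\Lambda\xi_a(0)+\int_0^tv_a\dd s,\qquad x_m(t):=x_a(t_l)+\int_{t_l-\theta}^tv_m\dd s .
\]
Here and below $m=(a,l,b)$. The curve $y_m:=\tilde x_m-x_a$ vanishes at $t_l$, and $\|\dot y_m-\dot y_{ab}\|_\infty\le2\delta\le q_0$. By \eqref{bilip},
\begin{equation}\label{meet}
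 |y_m(t)|\ge q_0|t-t_l|_T,\qquad q_0\le\lambda_m:=|\dot y_m(t_l)|\le2V .
\end{equation}

Fix $a$ and $l$. By \eqref{hull} and \eqref{ref1}, the point $z:=\Lambda\bar v_a(t_l)+p_a$ lies in the interior of the convex hull of the vectors $\tilde v_m(t_l)$, $b\in\mathcal B(a,t_l)$. Therefore the function $\omega\mapsto\sum_b\exp(\omega\cdot(\tilde v_m(t_l)-z))$ on $\R^2$ is coercive and has positive definite Hessian. Its minimizer $\omega$ depends continuously on $z$ and on the vectors $\tilde v_m(t_l)$. Taking $\alpha_m$ proportional to $\exp(\omega\cdot\tilde v_m(t_l))$, we obtain positive continuous functions $\alpha_m$ on $\mathcal X$ with
\begin{equation}\label{bary}
 \sum_{b\in\mathcal B(a,t_l)}\alpha_m=1,\qquad \sum_{b\in\mathcal B(a,t_l)}\alpha_m\tilde v_m(t_l)=\Lambda\bar v_a(t_l)+p_a .
\end{equation}

Fix a nonincreasing Lipschitz function $\chi$ on $[0,\infty)$ that equals $1$ near $0$, vanishes on $[1,\infty)$, and satisfies $\chi(r)+\chi(1-r)=1$ on $[0,1]$. Then $\sum_l\chi(|t-t_l|_T/h)=1$ for all $t$. For each messenger the leaders $a$, $b$, $a^*$ are distinct, and we define the symmetric family $(c_{ij})$ by
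\begin{align*}
 c_{ma}(r)&:=3h^4+\alpha_m\,\chi\bigl(r/(h\lambda_m)\bigr),\\
 c_{mb}(r)&:=3h^4+h^2,\\
 c_{ma^*}(r)&:=3h^4+h^2G_{\varsigma_ap_m}(r/T),
\end{align*}
by $c_{ij}:=3h^4$ for all other pairs $i\ne j$, and by $c_{ii}:=c_0:=h^4$. These functions have the properties listed in the proposition.

Finally, let $z_i$ be the right-hand side of \eqref{pair}, so that $|z_i|\le V$, and put
\begin{equation}\label{map}
 \hat v_i:=\Lambda^{-1}\bigl(z_i-\av{z_i}\bigr),\qquad \hat p_i:=p_i-\av{z_i}.
\end{equation}
The map $(v_i,p_i)_i\mapsto(\hat v_i,\hat p_i)_i$ is continuous on $\mathcal X$. We shall show that it takes values in $\mathcal X$. All estimates below are uniform on $\mathcal X$.

\smallskip
\emph{Step 4: the leaders.}
By \eqref{meet}, both $\chi(|y_m(t)|/(h\lambda_m))$ and $\chi(|t-t_l|_T/h)$ vanish unless $|t-t_l|_T\le2Vh/q_0$. At a given time, only $O(1)$ messengers satisfy this inequality. For them, the Lipschitz bound on the velocities gives
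\[
 |y_m(t)|=\lambda_m|t-t_l|_T+O(h^2),\qquad \tilde v_m(t)=\tilde v_m(t_l)+O(h),
\]
and consequently
\[
 \chi\bigl(|y_m(t)|/(h\lambda_m)\bigr)=\chi\bigl(|t-t_l|_T/h\bigr)+O(h).
\]
All the remaining contributions to the weights $c_{aj}$ add up to $O(nh^2)=O(h)$. By \eqref{bary}, the denominator of $z_a$ is thus $1+O(h)$, and the numerator is
\[
 \sum_l\chi\bigl(|t-t_l|_T/h\bigr)\bigl(\Lambda\bar v_a(t_l)+p_a\bigr)+O(h)=\Lambda\bar v_a(t)+p_a+O(h).
\]
So $z_a=\Lambda\bar v_a+p_a+O(h)$. Since $\av{\Lambda\bar v_a}=0$, it follows from \eqref{inv} that
\begin{equation}\label{estL}
 \|\hat v_a-\bar v_a\|_\infty\le Ch,\qquad |\hat p_a|\le Ch .
\end{equation}

\smallskip
\emph{Step 5: the messengers.}
The term containing $\chi$ enters $z_m$ only on the set
\[
 E_m:=\{t\in[0,T]:\ |\tilde x_a(t)-x_m(t)|\le2Vh\}.
\]
The derivative of $\tilde x_a-x_m$ is $6V$-Lipschitz, and by \eqref{generic} its norm is at least $2q_0-2\delta\ge q_0$. On any interval of length $q_0/(12V)$, the component of $\tilde x_a-x_m$ in a suitable fixed direction therefore increases at rate at least $q_0/2$. Hence $E_m$ has measure $O(h)$.

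Put $A_m:=G_{\varsigma_ap_m}(|\tilde x_{a^*}-x_m|/T)$, so that $0\le A_m\le C\eta$. The terms of order $h^4$ in the weights $c_{mj}$ add up to $O(h^3)$. Dividing numerator and denominator by $h^2$, we get on $[0,T]\setminus E_m$
\begin{equation}\label{zm}
 z_m=\frac{\tilde v_b+A_m\tilde v_{a^*}}{1+A_m}+O(h)=\tilde v_b+A_m(\tilde v_{a^*}-\tilde v_b)+O(\eta^2+h).
\end{equation}
On $E_m$ all these functions are bounded by $C$. Since $|\tilde v_b-\Lambda\bar v_m|\le\delta'$, it follows that
\[
 \av{|z_m-\Lambda\bar v_m|^2}^{1/2}\le\delta'+C(\eta+\sqrt h).
\]
Subtracting the mean from $z_m-\Lambda\bar v_m$ does not increase this norm, so \eqref{inv} gives
\begin{equation}\label{estM1}
 \|\hat v_m-\bar v_m\|_\infty\le\delta/2+C(\eta+\sqrt h).
\end{equation}

It remains to estimate $\av{z_m}$. Since $\delta T\le1$ and $v_i-\bar v_i$ has mean zero, its integral over any interval has norm at most $1$. Thus $|x_{a'}-\Lambda\xi_{a'}|\le1$ for every leader $a'$, and
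\[
 \bigl|x_m(t)-\xi_b(t-\theta)-\Lambda\xi_a(t_l)+\xi_b(t_l-2\theta)\bigr|\le2 .
\]
By \eqref{ref2} and $\iota_b=\iota_a$, this implies $|\tilde x_{a'}-\iota_{a'}\Gamma|\le2C_*$ and $|x_m-\iota_a\Gamma|\le5C_*$. Also $|v_{a'}|\le2C_*$ by \eqref{ref1}. Therefore
\[
 Y:=\varsigma_a(\tilde x_{a^*}-\tilde x_b),\qquad \rho:=|\tilde x_{a^*}-x_m|
\]
satisfy the hypotheses of Lemma \ref{lem:loop}(ii) with $C_0=7C_*$. Taking $p=\varsigma_ap_m$ there, we obtain
\[
 \bigl|\av{A_m(\tilde v_{a^*}-\tilde v_b)}-p_m\bigr|\le\eta/4 .
\]
We now average \eqref{zm}, using $\av{\tilde v_b}=0$ and the bound on the measure of $E_m$, and arrive at
\begin{equation}\label{estM2}
 |\hat p_m|\le\eta/4+C(\eta^2+h).
\end{equation}

\smallskip
\emph{Step 6: conclusion.}
Choose first $\eta$ and then $h$ so small that \eqref{estL}, \eqref{estM1} and \eqref{estM2} give
\[
 \|\hat v_a-\bar v_a\|_\infty\le\delta',\qquad \|\hat v_m-\bar v_m\|_\infty\le\delta,\qquad |\hat p_i|\le\eta .
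\]
Each $\hat v_i$ has mean zero and is bounded by $V$. Its derivative at time $t+\sigma$ equals $z_i(t)-\av{z_i}-\hat v_i(t)$, so it is $3V$-Lipschitz. Thus \eqref{map} maps $\mathcal X$ into itself, and it has a fixed point by Schauder's theorem.

At the fixed point $\av{z_i}=0$, the $v_i$ are of class $\mc^1$, and $\Lambda v_i=z_i$. This is \eqref{pair}. By \eqref{hull} and \eqref{ref1}, for fixed $a$ and $l$ the convex hull of the velocities $v_m(t)$ contains the unit disc at every time $t$. So the velocity diameter is always at least $2$.
\end{proof}

\subsection{Reduction to a single influence function}
We now replace every agent by several copies and add coordinates in which nothing moves. The constant offsets in these coordinates decide which part of the graph of $\psi$ a given pair uses.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take the solution from Proposition \ref{prop}, and $R>\max_{i,j}\|\tilde x_j-x_i\|_\infty$. Each new agent $\alpha$ belongs to a class $i\in\{1,\dots,n\}$ and has position $(x_i(t),P_\alpha)$, with $P_\alpha$ constant. We look for a positive Lipschitz function $\Phi$ on $[0,\infty)$, constant for large arguments, such that for all $\alpha$ of class $i$, all $j$ and all $r\in[0,R]$,
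\begin{equation}\label{embed}
 \sum_{\alpha'\text{ of class }j}\Phi\bigl(|P_\alpha-P_{\alpha'}|^2+r^2\bigr)=c_{ij}(r).
\end{equation}
The term $\alpha'=\alpha$ is omitted for the weights \eqref{wCH} and kept for \eqref{wMT}. Given such a $\Phi$, the function $\psi(r):=\Phi(r^2)/\max\Phi$ satisfies Assumption \ref{ass} and $\inf\psi>0$. By \eqref{pair} and \eqref{embed}, the new agents solve \eqref{main}, and their velocity diameter is at least $2$. In both constructions below we prescribe $\Phi$ on disjoint closed intervals, interpolate linearly between them, and continue by a constant after the last one. The result is Lipschitz, because each $c_{ij}$ is constant near $0$ and so $s\mapsto c_{ij}(\sqrt s)$ is Lipschitz.

\smallskip
(a) Take two agents of each class $i$, both with $P_\alpha=2^{i+1}R\in\R$. The integers $2^i-2^j$, $i>j$, are distinct. Hence, with $\ell_{ij}:=4R^2(2^i-2^j)^2$, the intervals $[\ell_{ij},\ell_{ij}+R^2]$, $i>j$, are disjoint from each other and from $[0,R^2]$. Put $\Phi(\ell_{ij}+r^2):=c_{ij}(r)/2$ for $r\in[0,R]$. On $[0,R^2]$ put $\Phi:=c_0$ for \eqref{wCH} and $\Phi:=c_0/2$ for \eqref{wMT}. Then \eqref{embed} holds, and $d=3$.

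\smallskip
(b) Number the unordered pairs $\{i,j\}$, $i\ne j$, by $k=1,\dots,E$, and write $c^k$ for the corresponding $c_{ij}$. Fix an integer $Q\ge4\max_kc^k(0)/c_0\ge12$, put $M:=Q^E$, and choose sets $S_k\subset\Z/M\Z$ with $Q^k$ elements. The agents are the $N=nM$ pairs $(i,\zeta)$ with $\zeta\in\Z/M\Z$. We give the pair of agents $(i,\zeta)$, $(j,\zeta')$ the label $k$ if $\{i,j\}$ has the number $k$ and $\zeta+\zeta'\in S_k$. All other pairs of distinct agents get the label $E+1$.

Consider the symmetric $N\times N$ matrix whose diagonal entries are $B/2$ and whose entry at a pair with label $k$ is $-kR^2$. For large $B>0$ it is positive definite, so it is the Gram matrix of vectors $P_\alpha\in\R^N$. For a pair with label $k$ they satisfy
\[
 |P_\alpha-P_{\alpha'}|^2=B+2kR^2 .
\]
Let $\nu:=c_0/(M-1)$ for \eqref{wCH} and $\nu:=c_0/(2M-2)$ for \eqref{wMT}. Define $\Phi:=c_0/2$ on $[0,R^2]$, $\Phi:=\nu$ on $[B+2(E+1)R^2,\infty)$, and
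\[
 \Phi(B+2kR^2+r^2):=\nu+\frac{c^k(r)-M\nu}{Q^k}\qquad\mbox{for }r\in[0,R],\ 1\le k\le E .
\]
If $\{i,j\}$ has the number $k$, an agent of class $i$ has label $k$ with exactly $Q^k$ agents of class $j$, and label $E+1$ with the other $M-Q^k$. This gives \eqref{embed} for $i\ne j$. For $i=j$ it follows from the choice of $\nu$.

Finally, $M\nu\le2c_0$, so $c_0\le c^k-M\nu\le Qc_0/4$. On the interval with index $k$ the function $\Phi-\nu$ is thus nonincreasing, with values in $[c_0Q^{-k},c_0Q^{1-k}/4]$. Since $\nu\le c_0/4$, it follows that $\Phi$ is nonincreasing on $[0,\infty)$. This proves (b), with $d=N+2$.
\end{proof}

\section{Measure-valued solutions: flocking and stability}\label{sec:kin}
With a reaction delay, the acceleration of an agent depends on its own past. As for the model with finite propagation speed \cite{H2}, we therefore work with measures on paths. Let $\mathcal H:=\mc^1([-\tau,0];\R^d)$ with the norm $\|\omega\|:=\max(|\omega|+|\dot\omega|)$. We write $d_1$ for the $1$-Wasserstein distance, both on $\mathcal H$ and on Euclidean spaces.

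\begin{definition}
Let $g$ be a Borel probability measure on $\mathcal H$ with bounded support. The \emph{measure-valued solution} with datum $g$ is the push-forward $f_t:=Z(t;\cdot)\#g$, where $Z=(X,V)$ equals $(\omega,\dot\omega)$ on $[-\tau,0]$ and solves, for $t>0$,
\begin{equation}\label{MF}
 \begin{gathered}
 \dot X(t;\omega)=V(t;\omega),\qquad
 \dot V(t;\omega)=U[f_{t-\tau}]\bigl(X(t-\sigma;\omega)\bigr)-V(t-\sigma;\omega),\\
 U[f](x):=\frac{\int\psi(|x-y|)\,w\dd f(y,w)}{\int\psi(|x-y|)\dd f(y,w)} .
 \end{gathered}
\end{equation}
\end{definition}

Integration in steps of length $\sigma$ determines $Z$ uniquely for all times. It is continuous, and bounded when $t$ and $\omega$ are bounded. For $g=\frac1N\sum_i\delta_{x_i^0}$ we recover \eqref{main} with the weights \eqref{wMT}. Setting $\sigma=0$ in \eqref{MF} gives the characteristics of the Vlasov-type equation in \cite{CH}.

\begin{theorem}\label{thm:MF}
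Let $0<\sigma\le1/e$, $\tau\ge\sigma$ and $R>0$, and let $\psi$ have a heavy tail. There are $C,c,\vartheta>0$, depending only on $\psi$, $\tau$ and $R$, such that the following holds for all data $g,g'$ supported in $\{\|\omega\|\le R\}$.
\begin{itemize}
\item[(i)] For all $t\ge0$, the spatial support of $f_t$ has diameter at most $C$, and its velocity support lies within $Ce^{-ct}$ of a fixed vector $v_\infty$.
\item[(ii)] The solutions $f_t,f_t'$ and their velocity marginals $\nu_t,\nu_t'$ satisfy
\[
 d_1(f_t,f_t')\le e^{Ct}d_1(g,g'),\qquad \sup_{t\ge0}d_1(\nu_t,\nu_t')\le C\,d_1(g,g')^{\vartheta}.
\]
\end{itemize}
For any $\tau\ge\sigma>1/e$, statement (i) fails for some $d$, some $g$ and some nonincreasing heavy-tailed $\psi$.
\end{theorem}

\begin{proof}
(i) We repeat Section \ref{sec:flock} with labels $\omega\in\operatorname{supp}g$ in place of indices, and with closed convex hulls. The sums over $j$ become integrals against a probability density with respect to $g$. Since $\psi\le1$, this density is at least $\psi(|X(t-\tau;\omega')-X(t-\sigma;\omega)|)$, which replaces \eqref{weights}. In Lemma \ref{lem:contr} we take $\bar w=\int w(t_0;\omega)\dd g(\omega)$. The proofs are otherwise unchanged. As $d_X^0,R_v,\Delta_v\le2R$, one value of $\rho_*$ serves for all the data considered.

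(ii) By Lemma \ref{lem:max} and \eqref{dist}, for labels in the supports all speeds are at most $5R$, and all denominators in \eqref{MF} are at least $\upsi(\rho_*)$. We use Dobrushin's coupling argument \cite{Dob}. For a coupling $\pi$ of $g$ and $g'$ put
\[
 \mathcal E(t):=\int|Z(t;\omega)-Z'(t;\omega')|\dd\pi(\omega,\omega').
\]
Let $x=X(t-\sigma;\omega)$ and $x'=X'(t-\sigma;\omega')$ with $(\omega,\omega')\in\operatorname{supp}\pi$. Writing the numerators and denominators as integrals against $\pi$, and using that $\psi$ is bounded and Lipschitz, we find
\[
 \bigl|U[f_{t-\tau}](x)-U[f'_{t-\tau}](x')\bigr|\le C\bigl(|x-x'|+\mathcal E(t-\tau)\bigr).
\]
Hence $\mathcal E(t)\le\mathcal E(0)+C_1\int_0^t\sup_{[-\tau,s]}\mathcal E\dd s$, while $\mathcal E\le\int\|\omega-\omega'\|\dd\pi$ on $[-\tau,0]$. Gronwall's inequality and minimization over $\pi$ give $d_1(f_t,f'_t)\le e^{C_1t}\varepsilon$, where $\varepsilon:=d_1(g,g')$.

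By (i), each velocity marginal moves by at most $Ce^{-ct_1}$ after any time $t_1\ge0$. Therefore
\[
 \sup_{t\ge0}d_1(\nu_t,\nu'_t)\le e^{C_1t_1}\varepsilon+Ce^{-ct_1}.
\]
We take $t_1=|\ln\varepsilon|/(c+C_1)$ if $0<\varepsilon<1$, and $t_1=0$ if $1\le\varepsilon\le2R$. This gives the second estimate with $\vartheta=c/(c+C_1)$.

For the last assertion, let $g$ be the empirical measure of the initial paths in Theorem \ref{thm:sharp}(b), with the weights \eqref{wMT}.
\end{proof}

\begin{remark}[Mean-field limit]
Let $g'$ run through empirical measures that are supported in a fixed ball and converge to $g$ in $d_1$. By (ii), the particle solutions converge to $f_t$ locally uniformly in time, and their velocity distributions converge uniformly on $[0,\infty)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBD} R. P. Agarwal, L. Berezansky, E. Braverman and A. Domoshnitsky, \emph{Nonoscillation Theory of Functional Differential Equations with Applications}, Springer, 2012.

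\bibitem{CH} Y.-P. Choi and J. Haskovec, Cucker-Smale model with normalized communication weights and time delay, Kinet. Relat. Models 10 (2017), 1011--1033; arXiv:1608.06747.

\bibitem{Con} E. Continelli, Asymptotic flocking for the Cucker-Smale model with time variable time delays, arXiv:2206.11770.

\bibitem{CHP} E. Continelli, J. Haskovec and C. Pignotti, Consensus and flocking with transmission and reaction delays, arXiv:2604.18848.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{Dob} R. L. Dobrushin, Vlasov equations, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{EHS} R. Erban, J. Haskovec and Y. Sun, A Cucker-Smale model with noise and delay, SIAM J. Appl. Math. 76 (2016), 1535--1557.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{GL} I. Gy\H{o}ri and G. Ladas, \emph{Oscillation Theory of Delay Differential Equations}, Oxford University Press, 1991.

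\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{HWWZ} S.-Y. Ha, X. Wang, C. Wu and F. Zeng, Quantitative flocking of Cucker-Smale flocks under time-delay and noise, arXiv:2611.16613.

\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

\bibitem{H} J. Haskovec, Flocking in the Cucker-Smale model with self-delay and nonsymmetric interaction weights, J. Math. Anal. Appl. 514 (2022); arXiv:2108.03725.

\bibitem{H2} J. Haskovec, Cucker-Smale model with finite speed of information propagation: well-posedness, flocking and mean-field limit, arXiv:2112.12806.

\bibitem{HM} J. Haskovec and I. Markou, Asymptotic flocking in the Cucker-Smale model with reaction-type delays in the non-oscillatory regime, Kinet. Relat. Models 13 (2020), 795--813; arXiv:1810.01084.

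\bibitem{HMPR} R. Herman, E. W. Montroll, R. B. Potts and R. W. Rothery, Traffic dynamics: analysis of stability in car following, Oper. Res. 7 (1959), 86--106.

\bibitem{LW} Y. Liu and J. Wu, Flocking and asymptotic velocity of the Cucker-Smale model with processing delay, J. Math. Anal. Appl. 415 (2014), 53--61.

\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics and its flocking behavior, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{RC} M. Rodriguez Cartabia, Cucker-Smale model with time delay, Discrete Contin. Dyn. Syst. 42 (2022), 2409--2432; arXiv:2008.09530.

\bibitem{TL} Y.-P. Tian and C.-L. Liu, Consensus of multi-agent systems with diverse input and communication delays, IEEE Trans. Automat. Control 53 (2008), 2122--2128.

\bibitem{W} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
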